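\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\sT}{\mathsf T}
\newcommand{\sE}{\mathsf E}
\newcommand{\lb}{\lambda}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Metrics reciprocal to flat ones: a curvature criterion\\ and a classification on Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider diagonal semi-Hamiltonian systems with $n$ components. For every $n$ and every metric of such a system, we describe all the reciprocal transformations which make the metric flat. For $n\ge6$ such a transformation exists if and only if certain divided differences of the sectional curvatures vanish. For $n=3,4$ we decide when a flat metric admits non-canonical ones. We then classify the metrics reciprocal to flat ones for the Whitham equations on Hurwitz spaces with one pole, in every genus $g\ge1$. For KdV they are parametrized by the polynomials of degree at most five. A system reciprocal to the Whitham--KdV equations therefore has at most six independent local Hamiltonian structures, and six occur for every $g\ge2$.
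\end{abstract}

\section{Introduction}

A diagonal system of hydrodynamic type
\begin{equation}\label{sys}
u^i_t=v^i(u)u^i_x,\qquad i=1,\dots,n,
\end{equation}
with pairwise distinct velocities is semi-Hamiltonian \cite{Ts} if the equations
\begin{equation}\label{tsarev}
\partial_j\ln\sqrt{g_{ii}}=a_{ij}:=\frac{\partial_jv^i}{v^j-v^i},\qquad i\ne j,
\end{equation}
can be solved. We call the non-degenerate diagonal solutions the metrics of the system. Any two are related by $g_{ii}\mapsto g_{ii}/f_i(u^i)$. The flat ones are exactly the metrics of the local Hamiltonian structures of Dubrovin--Novikov type of (\ref{sys}) \cite{DN,Ts}. The curved ones enter Ferapontov's nonlocal operators \cite{Fe1}.

Two conservation laws $B_t=A_x$ and $N_t=M_x$ define a reciprocal transformation
\begin{equation}\label{rec}
d\hat x=B\,dx+A\,dt,\qquad d\hat t=N\,dx+M\,dt,
\end{equation}
which is admissible if $BM-AN\neq0$ and $M-Nv^i\ne0$. The new velocities and metrics are
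\begin{equation}\label{recmet}
\hat v^i=\frac{Bv^i-A}{M-Nv^i},\qquad
\hat g_{ii}=\left(\frac{M-Nv^i}{BM-AN}\right)^2g_{ii}.
\end{equation}
Every metric of the new system arises in this way. We call $g_{ii}$ \emph{flattenable} if $\hat g_{ii}$ is flat for some admissible transformation. Finding all local Hamiltonian structures of all systems reciprocal to (\ref{sys}) amounts to finding the flattenable metrics and the transformations which flatten them.

Ferapontov \cite{Fe1,Fe2} treated flat metrics under canonical transformations, namely those built from Casimirs, momentum and Hamiltonian, and related them to Lie sphere geometry. Ferapontov and Pavlov \cite{FP} computed the general reciprocal of a flat metric. Abenda and Grava \cite{AG} started from a flat, constant curvature or conformally flat metric. They obtained necessary and sufficient conditions for flatness when one variable changes (for $t$, with a flat initial metric), and partial conditions when both do. On the moduli space of hyperelliptic curves they flattened four metrics of the Whitham--KdV equations by a single transformation.

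The strongest result known to us is due to Abenda \cite{Ab}. For $n\ge5$, she proved that a flattening transformation of both variables is canonical and that the initial curvature has the form (\ref{schouten}) below. She classified the transformations when the initial metric is flat or of constant curvature. These results leave three questions. How does one recognize a flattenable metric? What happens for $n<5$? Which metrics on a Hurwitz space are flattenable?

We answer them as follows.
\begin{itemize}
\item For every $n\ge2$ and every metric, the flattening transformations are given by the isotropic planes in certain $(n+4)$-dimensional spaces of conservation laws (Theorem \ref{planes}).
\item Flattenability is a linear condition on the curvature. For $n\ge6$ it is explicit and pointwise (Theorem \ref{weyl}).
\item For $n=3,4$ we characterize the flat metrics which have non-canonical flattening transformations. Frobenius manifolds give examples, so the bound $n\ge5$ in \cite{Ab} is sharp (Corollary \ref{low}).
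\item On Hurwitz spaces of genus $g\ge1$ with one pole of order $m$, the flattenable metrics correspond to the polynomials of degree at most $5,3,2,2,1$ for $m=2,3,4,5$ and $m\ge6$ respectively (Theorem \ref{hurwitz}).
\end{itemize}
Theorems \ref{planes} and \ref{weyl} are modelled on conformal geometry, namely on the tractor bundle \cite{BEG} and on the Weyl--Schouten theorem in Kulkarni's form \cite{Ku}. Hamiltonian structures of the Whitham equations in the original variables are studied in \cite{Al,Du,PT}.

Section 2 fixes notation and gives the reciprocal curvature. Section 3 deals with the transformations and Section 4 with the initial metric. Section 5 contains the classification on Hurwitz spaces. Section 6 makes the hyperelliptic case explicit and constructs six compatible flat metrics.

\section{The reciprocal curvature}

All statements are local. The data are real and smooth, or holomorphic, and repeated indices are not summed. A dot denotes the standard bilinear product. Put $e^i=(1,v^i)$ and $J(x,y)=(-y,x)$. We shall often use the following fact.
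\begin{itemize}
\item[($*$)] Let $x_1,\dots,x_p$, $p\ge2$, be pairwise independent vectors of the plane. If $x_i\cdot y_j+x_j\cdot y_i=0$ for all $i,j$, then $y_i=\kappa Jx_i$ with a single scalar $\kappa$.
\end{itemize}
Indeed, the case $i=j$ gives $y_i=\kappa_iJx_i$, and the case $i\neq j$ gives $\kappa_i=\kappa_j$.

For $i\ne j$ set $\D_jw^i=\partial_jw^i-a_{ij}(w^j-w^i)$. The commuting flows of (\ref{sys}) are the solutions of $\D_jw^i=0$. In particular $\D_je^i=0$. A conservation law is a vector $c=(B,A)$ with $\partial_ic=e^i\partial_iB$. Its density satisfies $\partial_i\partial_jB=a_{ij}\partial_iB+a_{ji}\partial_jB$ for $i\ne j$. Hence, for any functions $w^i$,
\begin{equation}\label{curl}
\partial_j(w^i\partial_iB)-\partial_i(w^j\partial_jB)=\D_jw^i\,\partial_iB-\D_iw^j\,\partial_jB .
\end{equation}
The same equation says that the Hessian of $B$ is diagonal. We write $h^i=\nabla^i\nabla_iB$ for its entries.

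Let $H_i=\sqrt{g_{ii}}$ and $\beta_{ij}=\partial_iH_j/H_i$. The Darboux equations $\partial_k\beta_{ij}=\beta_{ik}\beta_{kj}$ hold for distinct indices \cite{Ts}. So the curvature is determined by the sectional curvatures
\[
R^{ij}=-\frac{\Delta_{ij}}{H_iH_j},\qquad
\Delta_{ij}=\partial_i\beta_{ij}+\partial_j\beta_{ji}+\sum_{k\ne i,j}\beta_{ki}\beta_{kj},\qquad i\ne j.
\]
The Ricci identity and the second Bianchi identity read
\begin{align}
\D_jh^i&=-R^{ij}\partial_jB,\label{ricci}\\
\partial_kR^{ij}&=a_{ik}(R^{kj}-R^{ij})+a_{jk}(R^{ik}-R^{ij}),\qquad k\ne i,j.\label{bianchi}
\end{align}

For the transformation (\ref{rec}) write $c_1=(B,A)$, $c_2=(N,M)$, $B_1=B$ and $B_2=N$. Let $h^i_a$ be the Hessian of $B_a$, and let $G_{ab}=(\nabla B_a,\nabla B_b)$. Define $\ell^i_a$ by $e^i=\ell^i_1c_1+\ell^i_2c_2$. Then $\hat H_i=\ell^i_1H_i$ and $\hat v^i=\ell^i_2/\ell^i_1$.

\begin{lemma}[\cite{FP,AG}]
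For $i\neq j$,
\begin{equation}\label{Rhat}
\ell^i_1\ell^j_1\hat R^{ij}=R^{ij}+\sum_a(\ell^j_ah^i_a+\ell^i_ah^j_a)-\sum_{a,b}\ell^i_a\ell^j_bG_{ab}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta_{ij}=(H_j/H_i)\sum_a\ell^j_a\partial_iB_a$. Differentiating $H_je^j=\sum_aH_j\ell^j_ac_a$ gives
\[
\partial_i(H_j\ell^j_a)=(\beta_{ij}-\eta_{ij})H_i\ell^i_a,\qquad i\neq j.
\]
So $\hat g_{ii}$ is a metric of the new system, and $\hat\beta_{ij}=\beta_{ij}-\eta_{ij}$. Insert this into $\hat\Delta_{ij}$ and use
$H_ih^i=\partial_i(\partial_iB/H_i)+\sum_{k\ne i}\beta_{ki}\partial_kB/H_k$. The result is
\[
\hat\Delta_{ij}=\Delta_{ij}-H_iH_j\sum_a(\ell^j_ah^i_a+\ell^i_ah^j_a)+\sum_k\eta_{ki}\eta_{kj},
\]
which is (\ref{Rhat}).
\end{proof}

\section{Conditions on the transformation when both variables change}

A \emph{Schouten pair} of $g_{ii}$ is a pair $s^i=(s^i_1,s^i_2)$ of commuting flows such that
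\begin{equation}\label{schouten}
R^{ij}=e^i\cdot s^j+e^j\cdot s^i,\qquad i\ne j.
\end{equation}
The pairs $s$ and $s+\kappa Je$, with $\kappa$ constant, are called equivalent. Let $\cT_s$ be the space of conservation laws $c=(B,A)$ for which there is a vector $\tau$ with
\begin{equation}\label{tractor}
\partial_i\tau=s^i\partial_iB,\qquad h^i+c\cdot s^i+\tau\cdot e^i=0,\qquad i=1,\dots,n.
\end{equation}
The vector $\tau$ is determined by $c$. We set
\begin{equation}\label{form}
\langle c,c'\rangle=(\nabla B,\nabla B')+c\cdot\tau'+c'\cdot\tau .
\end{equation}
These expressions occur in \cite[(32), (33)]{Ab}.

\begin{lemma}\label{dim}
The values of $c$, $\tau$ and $\nabla B$ at one point are arbitrary, so $\dim\cT_s=n+4$. The form (\ref{form}) is constant and non-degenerate. The space and the form depend only on the class of $s$.
\end{lemma}

\begin{proof}
Since the Hessian is diagonal, the equations prescribe all first derivatives of $(c,\tau,\nabla B)$. The compatibility conditions for $c$ and $\tau$ hold by (\ref{curl}). The one for $\nabla B$ is (\ref{ricci}), and it holds because
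\[
\D_j(c\cdot s^i+\tau\cdot e^i)=(e^j\cdot s^i+s^j\cdot e^i)\partial_jB=R^{ij}\partial_jB.
\]
The Frobenius theorem now gives the first claim. If $\varepsilon^i$ denotes the left side of the second equation in (\ref{tractor}), the first equation alone implies
\begin{equation}\label{dform}
\partial_i\langle c,c'\rangle=\varepsilon^i\partial_iB'+\varepsilon'^i\partial_iB .
\end{equation}
So the form is constant on $\cT_s$. At a point it is the sum of the metric and two hyperbolic planes. Finally, the change $s\mapsto s+\kappa Je$ is compensated by $\tau\mapsto\tau+\kappa Jc$.
\end{proof}

\begin{theorem}\label{planes}
Let $n\ge2$ and let $g_{ii}$ be any metric of (\ref{sys}). An admissible transformation (\ref{rec}) flattens $g_{ii}$ if and only if there is a Schouten pair $s$ with
\[
c_1,c_2\in\cT_s,\qquad \langle c_1,c_1\rangle=\langle c_1,c_2\rangle=\langle c_2,c_2\rangle=0 .
\]
The class of $s$ is determined by the transformation. Every Schouten pair gives flattening transformations near every point.
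\end{theorem}

\begin{proof}
Let $s^i,\tau_1,\tau_2$ be any vector functions with
\begin{equation}\label{alg}
h^i_a+c_a\cdot s^i+\tau_a\cdot e^i=0,\qquad a=1,2.
\end{equation}
Since $e^i=\sum_a\ell^i_ac_a$, formula (\ref{Rhat}) becomes
\begin{equation}\label{master}
\ell^i_1\ell^j_1\hat R^{ij}=R^{ij}-e^i\cdot s^j-e^j\cdot s^i-\sum_{a,b}\ell^i_a\ell^j_b\,(G_{ab}+c_a\cdot\tau_b+c_b\cdot\tau_a).
\end{equation}
This proves sufficiency.

Conversely, let $\hat R^{ij}=0$. Define $\tau_a$ by $\tau_a\cdot c_b=-\frac12G_{ab}$, and then define $s^i$ by (\ref{alg}). By (\ref{master}), relation (\ref{schouten}) holds. It remains to arrange the differential equations. Put $\theta_{aj}=\partial_j\tau_a-s^j\partial_jB_a$. Differentiating $G_{ab}+c_a\cdot\tau_b+c_b\cdot\tau_a=0$ and using (\ref{alg}) gives
$c_a\cdot\theta_{bj}+c_b\cdot\theta_{aj}=0$.
By ($*$), $\theta_{aj}=\gamma_jJc_a$ for some functions $\gamma_j$.

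Now apply $\D_j$ to (\ref{alg}). By (\ref{ricci}) and (\ref{schouten}) we get $c_a\cdot\D_js^i=-\theta_{aj}\cdot e^i$, that is,
\[
\D_js^i=\gamma_jJe^i .
\]
By (\ref{curl}), the compatibility condition of $\partial_j\tau_a=s^j\partial_jB_a+\gamma_jJc_a$ then reduces to $(\partial_j\gamma_i-\partial_i\gamma_j)Jc_a=0$. Hence $\gamma_j=\partial_j\kappa$ for some function $\kappa$. Replace $s$ by $s-\kappa Je$ and $\tau_a$ by $\tau_a-\kappa Jc_a$. This preserves the algebraic relations and makes $\gamma=0$, which proves necessity.

If $(s',\tau'_a)$ is a second choice, then ($*$) gives $\tau'_a-\tau_a=\kappa Jc_a$, and (\ref{alg}) gives $s'-s=\kappa Je$. Applying $\D_j$ shows that $\kappa$ is constant. For the last claim, prescribe $c_1=(1,0)$, $c_2=(0,1)$, $\tau_a=0$ and $\nabla B_a=0$ at the given point.
\end{proof}

\begin{remark}
The metrics considered in \cite{AG} have a Schouten pair $s=(w,0)$, and $c_2=(0,1)$ then lies in $\cT_s$. For this $c_2$ the isotropy conditions read $\tau=(T,0)$ and $(\nabla B)^2+2BT=0$, where $\partial_iT=w^i\partial_iB$. This is the condition of \cite{AG} for a change of $x$ alone.
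\end{remark}

\section{Conditions on the initial metric}

We now decide when a Schouten pair exists. Let $n\ge3$ and $Y=\{y:\sum_iy_ie^i=0\}$. Each triple $I$ of indices gives a vector $y^I\in Y$ supported on $I$, with
\[
y^I_i=\prod_{j\in I\setminus\{i\}}(v^i-v^j)^{-1},\qquad i\in I.
\]
We regard symmetric matrices as bilinear forms. Such a matrix $\rho$ vanishes on $Y$ if and only if
\begin{equation}\label{ideal}
\rho^{ij}=e^i\cdot s^j+e^j\cdot s^i\qquad\text{for all }i,j,
\end{equation}
for some vectors $s^i$. By ($*$) these are unique up to $\kappa Je^i$.

\begin{lemma}\label{codazzi}
(i) If $n\ge5$, a diagonal matrix which vanishes on $Y$ is zero.

(ii) A matrix function $\rho$ which vanishes on $Y$ satisfies (\ref{bianchi}) for all $k\neq i,j$, the case $i=j$ included, if and only if $s$ in (\ref{ideal}) can be chosen to consist of commuting flows. Such an $s$ is unique up to equivalence.
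\end{lemma}

\begin{proof}
(i) Evaluate the matrix on $y^I$ and $y^{I'}$ with $I\cap I'=\{i\}$.

(ii) For the matrix (\ref{ideal}), the two sides of (\ref{bianchi}) differ by
\begin{equation}\label{defect}
e^i\cdot\D_ks^j+e^j\cdot\D_ks^i .
\end{equation}
This vanishes for commuting flows. If it vanishes, ($*$) gives $\D_ks^i=\gamma_kJe^i$. By the Darboux equations, for distinct $i,k,l$ and any $w$ the expression
\[
(\partial_l+a_{il})\D_kw^i+a_{ik}\D_lw^k
\]
is symmetric in $k$ and $l$. For $w=s_2$ this says $\partial_l\gamma_k=\partial_k\gamma_l$. So $\gamma_k=\partial_k\kappa$, and $s-\kappa Je$ consists of commuting flows. Uniqueness follows from ($*$) as before.
\end{proof}

A \emph{completion} of the curvature is a choice of diagonal entries $R^{ii}$ such that
\[
\partial_kR^{ii}=2a_{ik}(R^{ik}-R^{ii}),\qquad k\ne i.
\]
Two completions differ by $\phi_i(u^i)g^{ii}$, where $g^{ii}=1/g_{ii}$.

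\begin{theorem}\label{weyl}
Let $g_{ii}$ be any metric of (\ref{sys}).

(a) For $n\ge3$, the classes of Schouten pairs correspond bijectively to the completions which vanish on $Y$. The metric is flattenable if and only if there is such a completion.

(b) For $n\ge5$ there is at most one such completion. The only candidate for $R^{ii}$ is found from $R(y^I,y^{I'})=0$ with $I\cap I'=\{i\}$.

(c) For $n\ge6$ the metric is flattenable if and only if, for all disjoint triples $I$ and $I'$,
\begin{equation}\label{W}
\sum_{i\in I}\sum_{j\in I'}
\frac{R^{ij}}{\prod_{k\in I\setminus\{i\}}(v^i-v^k)\,\prod_{l\in I'\setminus\{j\}}(v^j-v^l)}=0 .
\end{equation}
\end{theorem}

\begin{proof}
Parts (a) and (b) follow from Lemma \ref{codazzi} and Theorem \ref{planes}. The sum in (\ref{W}) is $R(y^I,y^{I'})$, so (\ref{W}) is necessary.

Assume (\ref{W}). We first reduce the off-diagonal entries of $R$ to zero by subtracting matrices of the form (\ref{ideal}). Such subtractions preserve (\ref{W}). Choose $s^1,s^2$ to match $R^{12}$, and choose $s^j$ for $j\ge3$ to match $R^{1j}$ and $R^{2j}$. After subtraction the first two rows vanish. Condition (\ref{W}) with $I=\{1,2,j\}$ now says that $R^{jk}$, for $k\notin\{1,2,j\}$, is an affine function of $v^k$.

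A symmetric $2\times2$ matrix $\Lambda$ is determined by the three numbers $e^j\cdot\Lambda e^k$ with $3\le j<k\le5$. So we can choose $\Lambda$ to match these three entries of $R$. Subtract $e^j\cdot\Lambda e^k$ from all entries; this matrix has the form (\ref{ideal}). On the indices $\ge3$, rows $3$ and $4$ are affine with two zeros, so they vanish. Every other row then has two zeros and vanishes too.

Next subtract the matrix (\ref{ideal}) with $s^1=-\Lambda e^1$, $s^2=-\Lambda e^2$ and all other $s^j=0$. Only the entry $R^{12}$ can remain. It vanishes by (\ref{W}) with $1\in I$ and $2\in I'$.

Thus (\ref{schouten}) holds for some functions $s^i$. Fix $k$. By the Bianchi identity, (\ref{defect}) is a diagonal matrix on the $n-1\ge5$ indices different from $k$. It has the form (\ref{ideal}), so it vanishes by Lemma \ref{codazzi}(i). Hence (\ref{ideal}) is a completion, and (a) applies.
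\end{proof}

For a flat metric, $\cT_0$ is spanned by the Casimirs, the momentum, the Hamiltonian and the constants. The canonical transformations are those with $c_1,c_2\in\cT_0$. Part (b) recovers the theorem of \cite{Ab} that no others preserve flatness when $n\ge5$. The next result treats $n=3$ and $n=4$.

\begin{corollary}\label{low}
Let $g_{ii}$ be flat and put $\pi_i=\prod_{j\ne i}(v^i-v^j)$. A non-canonical transformation preserving flatness exists if and only if there are functions $\phi_i(u^i)$, not all zero, with
\[
\sum_{i=1}^3\frac{\phi_ig^{ii}}{\pi_i^2}=0\quad(n=3),\qquad\qquad
\frac{\phi_1g^{11}}{\pi_1}=\dots=\frac{\phi_4g^{44}}{\pi_4}\quad(n=4).
\]
Both cases occur.
\end{corollary}

\begin{proof}
The completions are $R^{ii}=\phi_ig^{ii}$; compare \cite[Proposition 3.3]{GLR2}. The space $Y$ is spanned by $(1/\pi_i)$ for $n=3$, and by $(1/\pi_i)$ and $(v^i/\pi_i)$ for $n=4$. So the displayed conditions say that the completion vanishes on $Y$. If only $\phi=0$ satisfies them, every flattening transformation is canonical by Theorem \ref{planes}.

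Now let $\phi\neq0$, with Schouten pair $s$, and suppose that independent $c_1,c_2\in\cT_s$ also lie in $\cT_0$. Then $c_a\cdot s^i$ is affine in $v^i$, so $s^i=\Lambda e^i$ for some matrix $\Lambda$. Since $e^i\cdot(\Lambda+\Lambda^T)e^j=0$ for $i\ne j$, the matrix $\Lambda$ is skew. Then the completion is zero, a contradiction. So every transformation coming from $s$ is non-canonical.

For examples, take a semisimple Frobenius manifold \cite{Du} with unit $\partial/\partial t^1$ and flat metric $\delta_{\alpha+\beta,n+1}$. In canonical coordinates write $\partial/\partial t^\alpha=\sum_iw^i_\alpha\partial_i$. The $w_\alpha$ are commuting flows, $w_1=1$, and
\[
\sum_\alpha w^i_\alpha w^j_{n+1-\alpha}=\delta^{ij}g^{ii}.
\]
Take $v=w_2$. Its components are distinct for the manifolds $A_3$ and $A_4$, for instance. Then $s=(w_3,v/2)$ for $n=3$, and $s=(w_4,w_3)$ for $n=4$, is a Schouten pair with $\phi_i=1$.
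\end{proof}

\section{Flat reciprocal metrics on Hurwitz spaces}

From now on all data are holomorphic. Let $\mathcal C$ be a compact Riemann surface of genus $g\ge1$ with a canonical homology basis $\mathfrak a_k,\mathfrak b_k$. Let $\lb$ be a meromorphic function on $\mathcal C$ with a single pole $\infty$, of order $m\ge2$. Assume that its other critical points $P_1,\dots,P_n$ are simple and that the critical values $u^i$ are distinct. Then $n=2g+m-1$, and the $u^i$ are local coordinates on the Hurwitz space. Differentials are evaluated at $P_i$ in the parameter $\sqrt{\lb-u^i}$.

Let $W(P,Q)$ be the fundamental bidifferential, with zero $\mathfrak a$-periods. For $P$ near $\infty$ and $z=\lb(P)^{-1/m}$,
\begin{equation}\label{exp}
W(P,Q)=-\sum_{k\ge1}\Omega_k(Q)z^{k-1}dz ,
\end{equation}
where $\Omega_k$ is the normalized differential with principal part $d(\lb^{k/m})$. At fixed $\lb(P)$ and $\lb(Q)$ one has the Rauch formula \cite{KK}
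\[
\partial_jW(P,Q)=\tfrac12W(P,P_j)W(Q,P_j).
\]
Hence $\beta_{ij}=\frac12W(P_i,P_j)$ is a symmetric solution of the Darboux equations. We call a vector $\psi$ a \emph{solution} if $\partial_j\psi_i=\beta_{ij}\psi_j$ for $i\neq j$. The vectors $\psi^k=(\Omega_k(P_i))$ are solutions. So is $\omega=(\omega(P_i))$, for each holomorphic differential $\omega$ with constant $\mathfrak a$-periods. We have $\psi^k=0$ when $m$ divides $k$, and we set $\psi^k=0$ for $k\le0$.

Translating and rescaling $\lb$ shows that $\sT=\sum\partial_i$ and $\sE=\sum u^i\partial_i$ act by
\begin{gather*}
\sT\beta_{ij}=0,\qquad \sE\beta_{ij}=-\beta_{ij},\qquad \sT\omega=0,\qquad \sE\omega=-\tfrac12\omega,\\
\sT\psi^k=\tfrac km\psi^{k-m},\qquad \sE\psi^k=\left(\tfrac km-\tfrac12\right)\psi^k .
\end{gather*}
Eigenvalues of $\sE$ will be called weights. Since $[\sT,\sE]=\sT$, the operator $\sT$ lowers weights by one.

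Put $H=\psi^1$. Put $K=\psi^3$ if $m=2$, and $K=\psi^2$ if $m\ge3$. The system (\ref{sys}) with $v^i=K_i/H_i$ is the first Whitham flow of KdV for $m=2$ \cite{FFM}, and of the Gelfand--Dickey hierarchy for $m\ge3$ \cite{Kr}. Its metrics are
\[
g^{ii}_f=f_i(u^i)/H_i^2 .
\]
Lemma \ref{basic} below shows that $H_i\neq0$ and $v^i\ne v^j$ on a dense open set. We work on a polydisc in that set.

\begin{theorem}\label{hurwitz}
Let $g\ge1$, and put
\[
d_2=5,\qquad d_3=3,\qquad d_4=d_5=2,\qquad d_m=1\quad(m\ge6).
\]
The metric $g^{ii}_f$ is flattenable if and only if $f_i=F(u^i)$ for all $i$, with a single polynomial $F$ of degree at most $d_m$. Its class of Schouten pairs is then unique.
\end{theorem}

The proof needs four lemmas. A solution with $\sT\psi=0$ satisfies $\sE\psi=\cV\psi$, where $\cV_{ij}=(u^j-u^i)\beta_{ij}$ is skew-symmetric.

\begin{lemma}\label{basic}
(i) The vectors $\psi^1,\dots,\psi^{m-1}$ are independent at each point and orthogonal to every $\omega$. If $\omega(\infty)\neq0$, then $\omega\cdot\psi^{m+1}\ne0$.

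(ii) The eigenvalues of $\cV$ are real and lie in $[-\frac12,\frac12]$.

(iii) Neither $H_i$ nor $v^i-v^j$, $i\neq j$, vanishes identically.
\end{lemma}

\begin{proof}
(i) For differentials with poles only at $\infty$, the residue theorem gives
\[
\sum_i\eta(P_i)\eta'(P_i)=-2\Res_\infty\frac{\eta\eta'}{d\lb}.
\]
This yields $\psi^k\cdot\psi^l=\frac{2kl}m\delta_{k+l,m}$ for $k,l<m$, and also the statements about $\omega$.

(ii) Since $n>2g-2$, the vectors $\omega$ span a $g$-dimensional space of eigenvectors with eigenvalue $-\frac12$. As $\cV$ is skew, $\frac12$ also has multiplicity at least $g$. The remaining $m-1$ eigenvalues are those of $\psi^1,\dots,\psi^{m-1}$.

(iii) Let $i,j,k$ be distinct, and let $\varphi=(W(\cdot,P_i)+\kappa(u)W(\cdot,P_j))/d\lb$. The only pole of $\varphi$ over $u^i$ is $P_i$, and its order is three. So one branch of $\varphi(\lb)$ differs from all the others. By transitivity of the monodromy, all $m$ branches are distinct. Hence the finite branch points of $\varphi(\lb)$ are exactly $u^1,\dots,u^n$, and $\varphi$ depends on $u^k$.

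Suppose $H_i\equiv0$, and choose $k$ with $H_k\not\equiv0$. Then $\beta_{ik}\equiv0$. By the Rauch formula, $\varphi$ with $\kappa=0$ does not depend on $u^k$, a contradiction.

Suppose $v^i\equiv v^j$. By (i), $H$ and $K$ are independent, so there is $k$ with $v^k\not\equiv v^i$. From $\partial_kv^i=\beta_{ik}(H_k/H_i)(v^k-v^i)$ we get $\beta_{ik}/H_i=\beta_{jk}/H_j$. Then $\kappa=-H_i/H_j$ and $\varphi$ are both independent of $u^k$, again a contradiction.
\end{proof}

Define $\beta_{ii}=\sum_{k\ne i}(u^i-u^k)\beta_{ik}^2$. It has weight $-1$, is killed by $\sT$, and satisfies $\partial_k\beta_{ii}=\beta_{ik}^2$ for $k\ne i$. For arbitrary functions $f_i(u^i)$ and $\phi_i(u^i)$ put
\[
S(f,\phi)_{ij}=\Big(\sum_kf_k\partial_k+\tfrac12(f_i'+f_j')\Big)\beta_{ij}+\delta_{ij}\phi_i .
\]
Differentiation gives
\begin{equation}\label{Sb}
\partial_kS_{ij}=\beta_{ik}S_{kj}+\beta_{jk}S_{ik},\qquad k\ne i,j,
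\end{equation}
which is (\ref{bianchi}) for the matrix $-S_{ij}/(H_iH_j)$. When no $f_i$ vanishes, these matrices are exactly the completions of the curvature of $g^{ii}_f$.

After rescaling components by the $H_i$, we have $Y=\{y:y\cdot H=y\cdot K=0\}$. Let $\cS$ be the vector space of all $(f,\phi)$ such that $S(f,\phi)$ vanishes on $Y$; here the $f_i$ may be zero. By Theorem \ref{weyl}(a), our task is to compute $\cS$. By Lemma \ref{codazzi}(ii), $(f,\phi)\in\cS$ if and only if
\begin{equation}\label{bb}
S(f,\phi)=H\odot b+K\odot b'
\end{equation}
for some solutions $b,b'$, where $x\odot y=x\otimes y+y\otimes x$. The pair $(b,b')$ is unique up to a constant multiple of $(K,-H)$. The operators $\sT$ and $\sE$ act on $S(f,\phi)$ through
\[
\sT(f,\phi)=(f',\phi'),\qquad \sE(f,\phi)=(uf'-2f,\;u\phi').
\]
They preserve the form (\ref{bb}), so they preserve $\cS$.

The next lemma extends the residue computation made in \cite{AG} for $m=2$ and $q\le3$. Similar formulas for reductions of the Benney chain are in \cite{GLR1}.

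\begin{lemma}\label{tail}
For each $q\ge0$ there is $\sigma_q=(f,\phi)$ with $f_i=(u^i)^q$ and
\[
S(\sigma_q)=\Theta^q:=\frac1{2m}\sum_{k+l=m(q-1)}\psi^k\otimes\psi^l .
\]
It satisfies $\sT\sigma_q=q\sigma_{q-1}$ and $\sE\sigma_q=(q-2)\sigma_q$. For $q=0,1$ we have $\phi=0$.
\end{lemma}

\begin{proof}
For $i\ne j$ consider the differential $\lb^qW(\cdot,P_i)W(\cdot,P_j)/d\lb$. Its residue at $P_k$, $k\neq i,j$, is $2(u^k)^q\partial_k\beta_{ij}$. Its residue at $P_i$ is $2(u^i)^qX_{ij}+q(u^i)^{q-1}\beta_{ij}$, with $X_{ij}$ independent of $q$, and similarly at $P_j$. By (\ref{exp}), its residue at $\infty$ is $-2\Theta^q_{ij}$, which is zero for $q=0,1$.

Compare the residue theorem for $q=0,1$ with $\sT\beta_{ij}=0$ and $\sE\beta_{ij}=-\beta_{ij}$. This gives $X_{ij}=\partial_i\beta_{ij}$. The residue theorem for general $q$ then proves the formula off the diagonal. Since $\Theta^q$ satisfies (\ref{Sb}), a choice of the $\phi_i$ matches the diagonal too. The other claims follow from the action of $\sT$ and $\sE$ on $\psi^k$ and $\beta_{ii}$.
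\end{proof}

\begin{lemma}\label{weights}
Let $\sigma\in\cS$ have weight $\nu$, and suppose that $S=S(\sigma)$ satisfies $\sT S=0$. If $\nu=-2$, then $S=0$. If $\nu=0$, then $S\omega=0$ for every $\omega$.
\end{lemma}

\begin{proof}
Let $w,w'>-\frac12$ be the weights of $H,K$. Write $\sT K=\varepsilon H$, where $\varepsilon=0$ unless $m=2$. The map (\ref{bb}) intertwines $\sT$ and $\sE$ with
\[
(b,b')\mapsto(\sT b+\varepsilon b',\sT b'),\qquad (b,b')\mapsto((\sE+w)b,(\sE+w')b').
\]
Its kernel is a line of weight $w+w'>-1$. The preimage of $\mathbb CS$ is finite-dimensional and invariant, so we may take $(b,b')$ of generalized weight $\nu$. Its image under $\sT$ lies in the kernel and has generalized weight $\nu-1\le-1$. Hence this image is zero.

Thus $\sT b'=0$, and $b'$ has generalized weight $\nu-w'$. If $m=2$, then $w'=1$, and $b'=0$ by Lemma \ref{basic}(ii). So $\sT b=0$ for every $m$. Therefore $b$ and $b'$ lie in the generalized eigenspaces of $\cV$ for $\nu-w$ and $\nu-w'$.

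For $\nu=-2$ these spaces are zero. For $\nu=0$ the two numbers differ from $\frac12$. As $\cV$ is skew, $b$ and $b'$ are then orthogonal to $\omega$. Also $H\cdot\omega=0$, and $K\cdot\omega=0$ if $m\ge3$. Hence $S\omega=0$.
\end{proof}

\begin{lemma}\label{irr}
If constants $\epsilon_k$ satisfy $\sum_k\epsilon_k\partial_k\beta_{ij}=0$ for all $i\neq j$, then they are all equal.
\end{lemma}

\begin{proof}
Fix $j$. Let $\chi_i(\lb,u)$ be the difference of the two branches of $W(\cdot,P_i)/d\lb$ which meet at $P_j$. For fixed $\lb$, the vector $\chi$ is a solution. It is invariant under simultaneous translations of $(\lb,u)$ and homogeneous of degree $-\frac32$. It is a series in the powers $(\lb-u^j)^\mu$ with $\mu=-\frac32,-\frac12,\dots$

Put $\xi=(\sum_k\epsilon_k\partial_k+\epsilon_j\partial_\lb)\chi$. By hypothesis $\xi$ is again a solution. It is translation invariant and has degree $-\frac52$. It is a series in the same powers, because the operator kills $\lb-u^j$.

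Suppose $\xi\neq0$, with leading term $\xi^\mu(u)(\lb-u^j)^\mu$. The equation $\partial_j\xi_i=\beta_{ij}\xi_j$ gives $\xi^\mu_i=0$ for $i\ne j$. The equation $\partial_k\xi_j=\beta_{jk}\xi_k$ then gives $\partial_k\xi^\mu_j=0$ for $k\neq j$. By translation invariance $\xi^\mu_j$ is constant. Its degree is $-\frac52-\mu\neq0$, so it vanishes. This contradiction shows that $\xi=0$.

Join a base point to $u^1,\dots,u^n$ by disjoint paths, and let $t_1,\dots,t_n$ be the monodromy transpositions. Suppose that $t_j$ and $t_k$ move a common sheet. Continued along these paths from $u^j$ to $u^k$, the function $\chi_k$ has leading term $C(\lb-u^k)^{-3/2}$ with $C\ne0$. The coefficient of $(\lb-u^k)^{-5/2}$ in $\xi_k=0$ gives $\epsilon_j=\epsilon_k$. The transpositions generate a transitive group, so all $\epsilon_k$ coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hurwitz}]
\emph{Step 1: constant elements.} If $(f,\phi)\in\cS$ is constant, then $(f,0)=-\frac12\sE(f,\phi)$ lies in $\cS$. By Lemma \ref{weights}, $S(f,0)=0$. By Lemma \ref{irr}, $f_1=\dots=f_n$.

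\emph{Step 2: $\cS$ is finite-dimensional.} Fix $i$. The equations $S(y,y')=0$, for $y,y'$ in a holomorphic basis of $Y$, are linear in the $f_k$, $f_k'$ and $\phi_k$. Taking $y=y'=y^I$ with $i\in I$ gives
\begin{equation}\label{phi}
\phi_i=\mathcal Lf_i+\cdots .
\end{equation}
Here $\mathcal L$ is a first order operator in $u^i$ with coefficients depending on $u$. The dots stand for terms linear in the functions $f_k,\phi_k$ with $k\ne i$ and their derivatives. Substitute (\ref{phi}) into the other equations and into $\partial_k\phi_i=0$, $k\neq i$. This gives equations of the form $\alpha_1f_i'+\alpha_0f_i=\cdots$.

Suppose that all the coefficients $\alpha_1,\alpha_0$ vanish identically. Then $f_i=1$ and $\phi_i=\mathcal L1$, with all other components zero, define an element of $\cS$. Applying (\ref{phi}) to its image under $\sT$ gives $\phi_i'=0$. This contradicts Step 1.

So one of the equations is non-trivial. Freeze the variables $u^k$, $k\neq i$, at suitable values. The equation becomes a non-trivial linear ordinary differential equation for $f_i$, whose right side lies in a fixed finite-dimensional space. Hence $f_i$ ranges over a finite-dimensional space. By (\ref{phi}), so does $\phi_i$.

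\emph{Step 3: $\cS$ is spanned by some of the $\sigma_q$.} The relation $[\sT,\sE]=\sT$ makes $\sT$ nilpotent on $\cS$. So all $f_i$ and $\phi_i$ are polynomials. By $\sE$-invariance, $\cS$ is spanned by elements $\sigma$ of weight $q-2$, $q\ge0$. For these $f_i=\epsilon_i(u^i)^q$, while $\phi_i$ is a multiple of $(u^i)^{q-2}$ and vanishes if $q<2$. Step 1, applied to $\sT^q\sigma$, shows that all $\epsilon_i$ equal one constant $\epsilon$.

We claim that $\sigma=\epsilon\sigma_q$. This is clear for $q\le1$. For $q=2$ we have $S(\sigma)=\epsilon\Theta^2+\Phi$ with $\Phi$ a constant diagonal matrix, so $\sT S(\sigma)=0$. Lemmas \ref{weights} and \ref{basic}(i) give $\Phi\omega=0$ for all $\omega$. Holomorphic differentials have no common zero, so $\Phi=0$. For $q\ge3$, induction shows that $\sigma-\epsilon\sigma_q$ is killed by $\sT$. It is then a constant of positive weight, hence zero.

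\emph{Step 4: the degree.} We have $\sigma_q\in\cS$ exactly when $\Theta^q$ vanishes on $Y$. Since $\sT\sigma_q=q\sigma_{q-1}$, these $q$ form an initial segment. For $q\le d_m$, each non-zero term of $\Theta^q$ has a factor $H$ or $K$, so $\sigma_q\in\cS$. It remains to exclude $q=d_m+1$.

For $m=2$, the restriction of $\Theta^6$ to $Y$ is a non-zero multiple of $\psi^5\otimes\psi^5$. For $m=3$, that of $\Theta^4$ is a non-zero multiple of $\psi^4\odot\psi^5$. If the restriction vanished, one factor would have the form $\psi^k=\kappa H+\kappa'K$. Then $H_i\partial_j\kappa+K_i\partial_j\kappa'=0$ for $i\ne j$, so $\kappa$ and $\kappa'$ are constant. Comparing weights gives $\psi^k=0$. This is false, because a power of $\sT$ maps $\psi^k$ to a non-zero multiple of $\psi^1$ or, for $m=3$, of $\psi^2$.

For $m=4,5$ take $\omega$ with $\omega(\infty)\ne0$. By Lemma \ref{basic}(i), $\omega\in Y$, and $\Theta^3\omega$ is a combination of $\psi^1,\dots,\psi^{m-1}$ in which $\psi^{m-1}$ occurs. It is not in the span of $H$ and $K$, so $\Theta^3$ does not vanish on $Y$.

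For $m\ge6$, the restriction of $2m\Theta^2$ to $Y$ is $\sum_{k=3}^{m-3}\psi^k\otimes\psi^{m-k}$. This is non-zero, because $\psi^3,\dots,\psi^{m-1}$ are independent linear forms on $Y$.

Thus $\cS$ has the basis $\sigma_0,\dots,\sigma_{d_m}$. In particular $f$ determines $\phi$, and both claims follow from Theorem \ref{weyl}(a).
\end{proof}

\section{Examples: the Whitham--KdV equations}

Let $m=2$, so that $\mathcal C$ is the curve $w^2=\prod_{k=1}^{2g+1}(\lb-u^k)$. Let $F=\sum F_q\lb^q$ have degree at most five, with $F(u^i)\neq0$. Write $\cT_F$ for the space of conservation laws attached to the metric $g^{ii}=F(u^i)/H_i^2$.

Consider the following linear functionals on differentials:
\[
L^{\mathfrak b}_k(\eta)=\oint_{\mathfrak b_k}\eta,\qquad
L^{\mathfrak a}_k(\eta)=\oint_{\mathfrak a_k}\Big(\int^\lb\frac{d\mu}{F(\mu)}\Big)\eta,\qquad
L_\mu(\eta)=\int_{Q^-}^{Q^+}\eta .
\]
In the second, the contour is chosen so that the primitive is single-valued on it. In the third, $Q^\pm$ are the points over a root $\mu$ of $F$. Put $c(L)=(L(\Omega_1),L(\Omega_3))$.

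\begin{theorem}\label{explicit}
Each $c(L)$ belongs to $\cT_F$. Writing $\langle L,L'\rangle$ for $\langle c(L),c(L')\rangle$, we have
\[
\langle L^{\mathfrak b}_k,L^{\mathfrak b}_l\rangle=\langle L^{\mathfrak b}_k,L_\mu\rangle=0,\qquad
\langle L^{\mathfrak a}_k,L^{\mathfrak b}_l\rangle=\pi i\,\delta_{kl},\qquad
\langle L_\mu,L_{\mu'}\rangle=-F'(\mu)\delta_{\mu\mu'} .
\]
If $F$ has five simple roots, these $2g+5$ conservation laws form a basis of $\cT_F$.
\end{theorem}

\begin{proof}
For sequences $x=(x_k)$ put
\[
\mathcal B(x,x')=\frac14\sum_qF_q\sum_{\substack{k+l=2q-2\\ k,l\ \mathrm{odd}}}x_kx'_l .
\]
By Lemma \ref{tail}, $R^{ij}=-\mathcal B(\psi_i,\psi_j)/(H_iH_j)$, where $\psi_i=(\psi^k_i)_k$. Since $q\le5$, there is a constant linear map $\mathbf s$ such that
\[
-\mathcal B(x,x')=(x_1,x_3)\cdot\mathbf s(x')+(x'_1,x'_3)\cdot\mathbf s(x).
\]
So $s^i=\mathbf s(\psi_i)/H_i$ is a Schouten pair.

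Let $x_k=L(\Omega_k)$, and let $W_L$ be obtained by applying $L$ to one argument of $W$. The Rauch formula gives $\partial_ix_k=\frac12\psi^k_iW_L(P_i)$. Hence $c(L)$ is a conservation law, and $\tau=\mathbf s(x)$ satisfies the first equation in (\ref{tractor}). The expression (\ref{form}) becomes
\[
\langle L,L'\rangle=\tfrac14\sum_iF(u^i)W_L(P_i)W_{L'}(P_i)-\mathcal B(x,x').
\]

Take $L'=L^{\mathfrak b}_l$. Then $W_{L'}=2\pi i\,\omega_l$, where $\omega_l$ is the normalized holomorphic differential. Apply the residue theorem to $F(\lb)W_{L'}W(\cdot,Q)/d\lb$, and then apply $L$ in the variable $Q$. The residues at the $P_i$ and at $\infty$ add up to $2\langle L,L'\rangle$, so
\[
\langle L,L^{\mathfrak b}_l\rangle=-\pi i\,L\big(d(F\omega_l/d\lb)\big).
\]
This is zero for $L=L^{\mathfrak b}_k$ and for $L=L_\mu$. For $L=L^{\mathfrak a}_k$ it is $\pi i\,\delta_{kl}$, after integration by parts.

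All these values are constant. Given $i$, choose $l$ with $\omega_l(P_i)\not\equiv0$. Formula (\ref{dform}) with $c=c'=c(L^{\mathfrak b}_l)$ shows that $\varepsilon^i$ vanishes for this law. The same formula with $c=c(L)$ then shows that $\varepsilon^i$ vanishes for $c(L)$. Hence $c(L)\in\cT_F$.

The differential $W_{L_\mu}$ has simple poles at $Q^\pm$ with residues $\pm1$, and is odd under the hyperelliptic involution. So $FW_{L_\mu}W_{L_{\mu'}}/d\lb$ has residue $F'(\mu)\delta_{\mu\mu'}$ at each of $Q^\pm$. The residue theorem gives the last pairing. If $F$ has five simple roots, the listed pairings make the Gram matrix non-degenerate. Its size is $2g+5=n+4$.
\end{proof}

Theorems \ref{planes}, \ref{hurwitz} and \ref{explicit} give the flat reciprocal metrics in closed form. For $F$ with five simple roots they are exactly the non-degenerate metrics
\begin{equation}\label{final}
\hat g_{ii}=\frac1{F(u^i)}\left(\frac{L_2(\Omega_3)\,\Omega_1(P_i)-L_2(\Omega_1)\,\Omega_3(P_i)}
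{L_1(\Omega_1)L_2(\Omega_3)-L_1(\Omega_3)L_2(\Omega_1)}\right)^2,
\end{equation}
where $L_1,L_2$ are linear combinations of the above functionals spanning an isotropic plane. For the other $F$, the space $\cT_F$ is a limit of these spaces, because the system (\ref{tractor}) depends continuously on $F$.

\begin{corollary}\label{six}
A system reciprocal to the genus $g$ Whitham--KdV equations has at most six linearly independent local Hamiltonian structures of Dubrovin--Novikov type. For $g\ge2$ the bound is attained near every point: if $L_1,L_2$ are combinations of $\mathfrak b$-periods giving an admissible transformation, then (\ref{final}) is flat for every $F$ of degree at most five, and all these structures are compatible.
\end{corollary}

\begin{proof}
The bound is Theorem \ref{hurwitz}. The laws $c(L^{\mathfrak b}_k)$ do not depend on $F$, and they span an isotropic subspace of every $\cT_F$. So Theorem \ref{planes} gives flatness. The Hamiltonian operator of (\ref{final}) is linear in $F$, which gives compatibility.

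It remains to find admissible $L_1,L_2$. By (\ref{exp}), the components of $c(L^{\mathfrak b}_k)$ are $-2\pi i$ times the coefficients of $dz$ and $z^2dz$ in $\omega_k$. For $g\ge2$, the holomorphic differentials $\lb^{g-1}d\lb/w$ and $\lb^{g-2}d\lb/w$ have orders $0$ and $2$ at $\infty$. So the vectors $c(L^{\mathfrak b}_k)$ span $\mathbb C^2$, and at a given point we can arrange $c_1=(1,0)$ and $c_2=(0,1)$.
\end{proof}

\begin{remark}
The four compatible flat metrics of \cite{AG} correspond to $c_1=c(L^{\mathfrak b}_k)$, $c_2=(0,1)$ and $\deg F\le3$. The degrees four and five are reached by changing $t$ as well. For $g=1$, Theorem \ref{hurwitz} shows that all quintics still give flattenable metrics. In that genus we have not determined how many of them a single transformation can flatten.
\end{remark}

\end{document}
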